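\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}

\title[Landau equation with Shubin class initial datum]
{A short proof of the Gelfand-Shilov smoothing effect
for the homogeneous Landau equation
with Shubin class initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}


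\begin{abstract}
Li and Xu proved global existence and $S^{1/2}_{1/2}$-smoothing for the
spatially homogeneous Landau equation with Maxwellian molecules, when the
initial fluctuation lies in a Shubin space of non-positive index and has
small second moments. We give a short, self-contained proof, which uses no
spherical harmonics and does not diagonalize the linearized operator. The
Cauchy-Schwarz inequality bounds the transfer between two levels of the
harmonic oscillator by the geometric mean of their dissipations, and the
energy inequalities then telescope. With one more identity, the same
argument gives the optimal smallness threshold.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This note concerns the equation $\partial_tf=Q_L(f,f)$ for $f=f(t,v)$,
$t\ge0$, $v\in\R^3$, where $Q_L$ is the Landau operator with Maxwellian
molecules,
\begin{gather*}
Q_L(F,G)(v)=\nabla\cdot\int_{\R^3}a(v-v_*)
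\big(F(v_*)\nabla G(v)-\nabla F(v_*)G(v)\big)\,dv_*,\\
a(v)=|v|^2I-v\otimes v .
\end{gather*}
Write $f=\mu+\sqrt\mu\,g$ with $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The
fluctuation $g$ solves
\begin{equation}\label{cauchy}
\partial_tg+\cL g=\bL(g,g),\qquad g|_{t=0}=g_0,
\end{equation}
where
\[
\bL(g,h)=\mu^{-1/2}Q_L(\sqrt\mu\,g,\sqrt\mu\,h),\qquad
\cL g=-\bL(\sqrt\mu,g)-\bL(g,\sqrt\mu).
\]
Let $\cN^\perp$ be the space of tempered distributions which vanish on
\[
\cN=\operatorname{span}\{\sqrt\mu,\ v_1\sqrt\mu,\ v_2\sqrt\mu,\
v_3\sqrt\mu,\ |v|^2\sqrt\mu\}.
\]
Thus $g\in\cN^\perp$ means that $f$ has the mass, momentum and energy of
$\mu$.

Functions may be complex valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$
for the inner product and norm of $L^2(\R^3)$, and
$\langle\cdot,\cdot\rangle$ for the duality between $\cS'$ and $\cS$. Let
$E_k$ be the eigenspace of the harmonic oscillator
$\cH=-\Delta+\frac{|v|^2}4$ for the eigenvalue $k+\frac32$, let $\bP_k$ be
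the orthogonal projector onto $E_k$, and put $\bS_2=\bP_0+\bP_1+\bP_2$. The
Shubin space $Q^\beta$, $\beta\in\R$, consists of the $u\in\cS'(\R^3)$ with
\[
\|u\|_{Q^\beta}^2=\|\cH^{\beta/2}u\|^2
=\sum_{k\ge0}\big(k+\tfrac32\big)^\beta\|\bP_ku\|^2<\infty .
\]
The Gelfand-Shilov space $S^{1/2}_{1/2}$ consists of the $u$ with
$e^{c\cH}u\in L^2$ for some $c>0$.

For non-negative densities the Cauchy problem was solved by Villani
\cite{V}. Morimoto, Pravda-Starov and Xu \cite{MPX} showed that the
fluctuation of his solution enters $S^{1/2}_{1/2}$ at once when
$g_0\in L^1\cap L^2$. Distributions of arbitrary sign were treated by Li and
Xu \cite{LX}; see also \cite{Li} for the radial case. Our purpose is a
simpler proof of the main theorem of \cite{LX}, which we state with explicit
constants.

\begin{theorem}\label{main}
Let $\alpha\le0$, $0<c_0<1$ and $c_1=1-c_0$. If
$g_0\in Q^\alpha\cap\cN^\perp$ and $\|\bS_2g_0\|\le c_0$, then
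\eqref{cauchy} has a global weak solution
$g\in L^\infty([0,+\infty[;Q^\alpha)$, and
\begin{equation}\label{smoothing}
\|e^{c_1t\cH}\cH^{\alpha/2}g(t)\|\le\|g_0\|_{Q^\alpha},\qquad t\ge0 .
\end{equation}
In particular $g(t)\in S^{1/2}_{1/2}$ for every $t>0$.
\end{theorem}

\begin{remark}\leavevmode

1) This contains \cite[Theorem 1.1]{LX}, whose proof allows $c_0$ up to about
$0.39$. As a complement, we show in Section \ref{S5} that every $c_0<\sqrt3$
is admissible, and that for $\alpha=0$ no $c_0>\sqrt3$ is.

2) The proof in \cite{LX} computes the action of $\bL$ on an eigenbasis of
$\cL$ built from Laguerre polynomials and spherical harmonics. It then bounds
three families of Gaunt integrals by means of Legendre identities, and
deduces weighted trilinear estimates. Here all of this is replaced by
Propositions \ref{structure} and \ref{trilinear}. We assume only the textbook
properties of Hermite functions.

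3) Several ideas are borrowed. The reduction of $Q_L$ to second moments is
due to Villani \cite{V}, and the expression of $\cL$ can be found in
\cite{LMPX}. The nonlinear term is written with creation operators in
\cite{MPX}, and again in \cite{MX}, where this form yields a trilinear
estimate. The triangular structure of Maxwellian models is classical, see
\cite{B}. The plan of solving a triangular system and bounding its solution
with the weight $e^{c_1t\cH}\cH^{\alpha/2}$ is that of \cite{LX}.

4) The closest argument is that of \cite{MPX}. It starts from Villani's
solution, diagonalizes the temperature tensor, inserts its explicit
evolution, and reaches the bound $Ce^{6t}(\|g_0\|+1)$ by Gronwall's lemma.
None of these steps is needed below. What we add is to move both creation
operators onto the test function, one level at a time, and to measure the
result by the dissipation of $\cL$. This leaves the telescoping inequality
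\eqref{telescope}, which has no remainder and does not involve $\alpha$.
\end{remark}

Section \ref{S2} describes the operators and builds a formal solution.
Section \ref{S3} contains the trilinear estimate, and Section \ref{S4}
completes the proof of Theorem \ref{main}. Section \ref{S5}, on the optimal
constant, is not used in that proof. The Appendix recalls standard facts on
Shubin spaces.

\section{Hermite decomposition and formal solutions}\label{S2}

The creation and annihilation operators
\[
A_j=\frac{v_j}2-\partial_j=-\mu^{-1/2}\,\partial_j\,\mu^{1/2},\qquad
A_j^*=\frac{v_j}2+\partial_j=\mu^{-1/2}(\partial_j+v_j)\mu^{1/2}
\]
satisfy $[A_i^*,A_j]=\delta_{ij}$ and $A\cdot A^*=\cH-\frac32$. They map
$E_k$ into $E_{k+1}$ and $E_{k-1}$ respectively, and the functions
$A^\nu\sqrt\mu/\sqrt{\nu!}$, $|\nu|=k$, form an orthonormal basis of $E_k$.
For $w\in E_k$ we have $\sum_j\|A_j^*w\|^2=k\|w\|^2$. Using this twice gives
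\begin{equation}\label{hessian}
\sum_{i,j}\|A_i^*A_j^*w\|^2=k(k-1)\|w\|^2,\qquad w\in E_k .
\end{equation}
The components of $R=v\wedge\nabla$ generate the rotations. They are
skew-symmetric, they commute with multiplication by $\sqrt\mu$, and
$R\cdot R=\nabla\cdot a(v)\nabla$.

Since $\sum_j\partial_ja_{ij}=-2v_i$, an integration by parts in $v_*$ gives
\begin{equation}\label{QL}
Q_L(F,G)=\nabla\cdot\big((a*F)\nabla G+2(v*F)\,G\big).
\end{equation}
The coefficients $a*F$ and $v*F$ are polynomials, determined by the moments
of $F$ of order at most two. Hence \eqref{QL} defines $\bL(g,h)\in\cS'$ for
all $g,h\in\cS'$, continuously in each argument.

\begin{proposition}\label{structure}
Let $g\in\cN^\perp$ and $M_{ij}=\langle g,v_iv_j\sqrt\mu\rangle$. The matrix
$M$ has trace zero and depends only on $\bS_2g$. Moreover
\begin{align*}
&(i)\quad \bL(g,h)=-\sum_{i,j}M_{ij}A_iA_jh\quad\text{for all }h\in\cS';\\
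&(ii)\quad \sum_{i,j}|M_{ij}|^2=2\|\bS_2g\|^2;\\
&(iii)\quad \cL g=2A\cdot A^*g-R\cdot Rg+2\,\bS_2g .
\end{align*}
\end{proposition}

\begin{proof}
The distribution $F=\sqrt\mu\,g$ has zero mass, momentum and energy. So
$\operatorname{tr}M=0$, $v*F=0$ and $a*F=-M$, and \eqref{QL} gives $(i)$.

We have $\bS_2g=\bP_2g$. Since
$A_iA_j\sqrt\mu=(v_iv_j-\delta_{ij})\sqrt\mu$, we also have
$M_{ij}=\langle\bP_2g,A_iA_j\sqrt\mu\rangle$. Expanding in the orthonormal
basis $A_i^2\sqrt\mu/\sqrt2$, $A_iA_j\sqrt\mu$ $(i<j)$ of $E_2$, we obtain
$(ii)$ and
\[
2\,\bS_2g=\sum_{i,j}M_{ij}A_iA_j\sqrt\mu=-\bL(g,\sqrt\mu).
\]
Finally $a*\mu=a+2I$ and $v*\mu=v$, so that
$Q_L(\mu,G)=R\cdot RG+2\nabla\cdot(\nabla+v)G$. This reads
$\bL(\sqrt\mu,g)=R\cdot Rg-2A\cdot A^*g$, and $(iii)$ follows.
\end{proof}

Put $V_k=E_k\cap\cN^\perp$. The space $\cN$ is spanned by $E_0$, $E_1$ and
$(|v|^2-3)\sqrt\mu\in E_2$. Thus $V_0=V_1=\{0\}$, $V_k=E_k$ for $k\ge3$, and
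$g\in\cN^\perp$ if and only if $\bP_kg\in V_k$ for all $k$. Each $V_k$ is
invariant under rotations. By $(iii)$, $\cL$ therefore maps $V_k$ into
itself, and its dissipation satisfies
\begin{equation}\label{coercive}
\cD(w):=(\cL w,w)\ge2k\|w\|^2+\|Rw\|^2,\qquad w\in V_k .
\end{equation}

We look for a solution $g=\sum_ku_k$ with $u_k(t)\in V_k$, so that
$u_0=u_1=0$. By $(i)$, the problem \eqref{cauchy} becomes
\begin{equation}\label{system}
u_k'+\cL u_k=\bL(u_2,u_{k-2}),\qquad u_k(0)=\bP_kg_0,\qquad k\ge2 .
\end{equation}
The right-hand side vanishes for $k=2,3$. For $k\ge4$ it lies in $E_k=V_k$
and involves only lower levels. Each equation is thus a linear differential
equation in the finite-dimensional space $V_k$. By induction on $k$, the
system has a unique solution $u_k\in C^1([0,+\infty[;V_k)$ for every
$g_0\in\cN^\perp$. By \eqref{coercive} with $k=2$,
\begin{equation}\label{level2}
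\|u_2(t)\|\le e^{-4t}\|\bS_2g_0\| .
\end{equation}

\section{The trilinear estimate}\label{S3}

\begin{proposition}\label{trilinear}
For $g\in\cN^\perp$, $k\ge2$, $h\in V_{k-2}$ and $w\in V_k$,
\[
|(\bL(g,h),w)|\le\|\bS_2g\|\sqrt{\cD(h)\,\cD(w)} .
\]
\end{proposition}

\begin{proof}
We may assume $k\ge4$, since otherwise $h=0$. By Proposition \ref{structure},
the Cauchy-Schwarz inequality and \eqref{hessian},
\begin{equation}\label{CS}
|(\bL(g,h),w)|^2=\Big|\sum_{i,j}M_{ij}(h,A_i^*A_j^*w)\Big|^2
\le2k(k-1)\|\bS_2g\|^2\|h\|^2\|w\|^2 .
\end{equation}
As $2k(k-1)\le2(k-2)\cdot2k$, the claim follows from \eqref{coercive}.
\end{proof}

\section{Summation of the formal solution}\label{S4}

Weak solutions are understood as in \cite{LX}.

\begin{definition}\label{weak}
A weak solution of \eqref{cauchy} is a map $g\in C^0([0,+\infty[;\cS')$ with
$g(0)=g_0$, such that $\cL g$ and $\bL(g,g)$ lie in $L^2([0,T[;\cS')$ for
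all $T>0$, and
\[
\langle g(t),\phi(t)\rangle-\langle g_0,\phi(0)\rangle
=\int_0^t\Big(\langle g,\partial_\tau\phi\rangle
+\langle\bL(g,g)-\cL g,\phi\rangle\Big)d\tau
\]
for all $t\ge0$ and $\phi\in C^1([0,+\infty[;\cS)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u_k)$ be the solution of \eqref{system}.

\smallskip\noindent
{\bf The smoothing estimate.} Set
\[
y_k=e^{2c_1t(k+\frac32)}\|u_k\|^2,\qquad
d_k=e^{2c_1t(k+\frac32)}\,\cD(u_k),
\]
so that $d_0=d_1=0$. Let $k\ge2$. By \eqref{system} and Proposition
\ref{trilinear},
\[
y_k'\le2c_1\big(k+\tfrac32\big)y_k-2d_k
+2e^{2c_1t}\|u_2\|\sqrt{d_{k-2}\,d_k}.
\]
Now $(k+\frac32)y_k\le d_k$ by \eqref{coercive}, and
$e^{2c_1t}\|u_2\|\le c_0$ by \eqref{level2}. Since $1-c_1=c_0$, we get
\begin{equation}\label{telescope}
y_k'\le-2c_0d_k+c_0(d_{k-2}+d_k)=c_0(d_{k-2}-d_k).
\end{equation}
The weights $\omega_k=(k+\frac32)^\alpha$ are non-increasing, because
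$\alpha\le0$. Hence
\[
\frac d{dt}\sum_{k=2}^N\omega_ky_k
\le c_0\sum_{k=2}^N(\omega_{k-2}d_{k-2}-\omega_kd_k)
=-c_0(\omega_{N-1}d_{N-1}+\omega_Nd_N)\le0 .
\]
Integrating and letting $N\to\infty$, we find
$\sum_k\omega_ky_k(t)\le\|g_0\|_{Q^\alpha}^2$. So the series
$g(t)=\sum_ku_k(t)$ converges in $Q^\alpha$, and its sum lies in $\cN^\perp$
and satisfies \eqref{smoothing}. In particular
$\|g(t)\|_{Q^\alpha}\le\|g_0\|_{Q^\alpha}$ for all $t\ge0$.

\smallskip\noindent
{\bf The sum is a weak solution.} The last bound gives
\[
\Big\|\sum_{k>N}u_k(t)\Big\|^2_{Q^{\alpha-1}}
\le N^{-1}\|g_0\|^2_{Q^\alpha},\qquad t\ge0,
\]
so $g$ is continuous with values in $Q^{\alpha-1}$. The operators $v_j$ and
$\partial_j$ are bounded from $Q^\beta$ to $Q^{\beta-1}$ (see the Appendix).
By Proposition \ref{structure}, $\cL g$ and $\bL(g,g)=\bL(u_2,g)$ are then
continuous with values in $Q^{\alpha-5}$, and may be computed term by term.
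Therefore
\[
g(t)=g_0+\int_0^t\big(\bL(g,g)-\cL g\big)\,d\tau ,
\]
since by \eqref{system} both sides have the same image under every $\bP_k$.
Thus $g$ belongs to $C^1([0,+\infty[;Q^{\alpha-5})$ and solves
\eqref{cauchy}. The product rule for $\langle g(t),\phi(t)\rangle$ gives the
identity of Definition \ref{weak}.
\end{proof}

\section{The optimal constant}\label{S5}

The estimate \eqref{CS} does not exploit $\operatorname{tr}M=0$, and so far
we have discarded the term $\|Rw\|^2$ in \eqref{coercive}. Using both gains a
factor $\sqrt3$.

\begin{lemma}\label{sharp}
Under the assumptions of Proposition \ref{trilinear},
\[
|(\bL(g,h),w)|\le\frac1{\sqrt3}\|\bS_2g\|\sqrt{\cD(h)\,\cD(w)} .
\]
\end{lemma}

\begin{proof}
Let $k\ge4$ and $K=\sum_j(A_j^*)^2$. We have $R=A\wedge A^*$ and
$(A_ix,A_jy)=(A_j^*x,A_i^*y)+\delta_{ij}(x,y)$ for $x,y\in\cS$. With
\eqref{hessian}, this gives the classical identity
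\begin{align*}
\|Rw\|^2&=\sum_{i,j}\|A_iA_j^*w\|^2-\sum_{i,j}(A_iA_j^*w,A_jA_i^*w)\\
&=\big(k(k-1)+3k\big)\|w\|^2-\big(\|Kw\|^2+k\|w\|^2\big)
=k(k+1)\|w\|^2-\|Kw\|^2 .
\end{align*}
Since $\operatorname{tr}M=0$, we may replace $A_i^*A_j^*$ in \eqref{CS} by
$T_{ij}=A_i^*A_j^*-\frac13\delta_{ij}K$. Moreover
\begin{align*}
\sum_{i,j}\|T_{ij}w\|^2&=k(k-1)\|w\|^2-\tfrac13\|Kw\|^2\\
&=\tfrac13\big(2k(k-2)\|w\|^2+\|Rw\|^2\big)\le\tfrac{k-2}3\,\cD(w).
\end{align*}
Hence
$|(\bL(g,h),w)|^2\le\frac13\|\bS_2g\|^2\cdot2(k-2)\|h\|^2\cdot\cD(w)$, and
$2(k-2)\|h\|^2\le\cD(h)$.
\end{proof}

\begin{theorem}\label{optimal}\leavevmode

1) The existence statement of Theorem \ref{main} and the estimate
\eqref{smoothing} hold for $0<c_0\le\sqrt3$, with $c_1=1-c_0/\sqrt3$.

2) Let $\alpha=0$ and $c_0>\sqrt3$. There is a real
$g_0\in\cS\cap\cN^\perp$ with $\|\bS_2g_0\|=c_0$ for which no weak solution
satisfies \eqref{smoothing} with any $c_1\ge0$.
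\end{theorem}

\begin{proof}
1) Use Lemma \ref{sharp} instead of Proposition \ref{trilinear} in Section
\ref{S4}. Then \eqref{telescope} holds with $c_0/\sqrt3$ in place of $c_0$,
and the rest is unchanged.

2) Let $m=c_0/\sqrt3>1$ and $p=\frac m2(3v_1^2-|v|^2)\sqrt\mu\in V_2$. The
matrix of $p$ is $M=m\operatorname{diag}(2,-1,-1)$, and $\|p\|=c_0$. Choose a
real $h\in C_c^\infty(\R^3)$, odd in each of the three variables, with
\[
J=\int_{\R^3}\nabla h\cdot(M-2I)\nabla h\,dv>0 .
\]
As $M_{11}>2$, this is achieved by compressing any non-zero such function in
the variable $v_1$. Put
$h_\varepsilon(v)=\varepsilon^{-3/2}h(v/\varepsilon)$ and
$g_0=p+h_\varepsilon$. By parity $\bS_2h_\varepsilon=0$, so
$g_0\in\cN^\perp$ and $\bS_2g_0=p$. The norms $\|h_\varepsilon\|$,
$\|vh_\varepsilon\|$ and $\|Rh_\varepsilon\|$ stay bounded as
$\varepsilon\to0$. Proposition \ref{structure} therefore gives
\[
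\kappa:=\big(\bL(g_0,g_0)-\cL g_0,\,g_0\big)=\varepsilon^{-2}J+O(1),
\]
the terms linear in $h_\varepsilon$ being zero by parity. Fix $\varepsilon$
with $\kappa>0$, and take $\phi=g_0$ in Definition \ref{weak}. The integrand
is continuous in time, being a polynomial in finitely many pairings of
$g(\tau)$ with Schwartz functions. So every weak solution satisfies
$\langle g(t),g_0\rangle=\|g_0\|^2+\kappa t+o(t)$. For small $t>0$ this
excludes $\|g(t)\|\le\|g_0\|$, and hence \eqref{smoothing}.
\end{proof}

\begin{remark}
Suppose that $g_0\in Q^\alpha\cap\cN^\perp$ and that
$f_0=\mu+\sqrt\mu\,g_0$ is a non-negative measure. Its matrix of second
moments $\Theta=I+M$ is positive semi-definite with trace $3$, so
\[
2\|\bS_2g_0\|^2=\operatorname{tr}(\Theta^2)-3\le6,
\]
with equality only if $f_0$ is carried by a line. Theorem \ref{optimal} thus
covers all such data, with $c_1>0$ outside this degenerate case. The proof
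also shows that $\|g(t)\|_{Q^\alpha}$ is non-increasing on $[0,+\infty[$.
For $\alpha=0$, this may be compared with \cite[Theorem 1]{CDGT}, where
monotonicity is obtained in every dimension after a waiting time.
\end{remark}

\section{Appendix}\label{appendix}

\noindent{\bf Shubin spaces.} Every $u\in\cS'$ is the sum in $\cS'$ of its
Hermite series $\sum_k\bP_ku$, and $\cS$ embeds continuously in every
$Q^\beta$. By the Cauchy-Schwarz inequality,
$|\langle u,\phi\rangle|\le\|u\|_{Q^\beta}\|\phi\|_{Q^{-\beta}}$. For
$w\in E_k$,
\[
\|A_j^*w\|^2\le k\|w\|^2,\qquad
\|A_jw\|^2=\|A_j^*w\|^2+\|w\|^2\le(k+1)\|w\|^2 .
\]
Since $A_j$ and $A_j^*$ shift the level by one, they are bounded from
$Q^\beta$ to $Q^{\beta-1}$ for every $\beta\in\R$. So are $v_j=A_j+A_j^*$ and
$\partial_j=\frac12(A_j^*-A_j)$.

\end{document}
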